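\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Br}{\mathrm{Br}}

\title[Mutations on orbifold del Pezzo surfaces]{The Bondal--Polishchuk conjecture for del Pezzo surfaces with a $\frac1k(1,1)$ point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
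We prove that mutations and shifts act transitively on the full exceptional collections of every orbifold del Pezzo surface whose only singularity is a $\frac1k(1,1)$ point with $k\geq4$. This includes the weighted projective planes $\PP(1,1,k)$. Moving the anticanonical divisor shows that every exceptional object defines a hyperelliptic curve on the mirror of that divisor. The problem becomes one about factorizations of a braid, which we solve with two foliations by pseudoholomorphic spheres. We deduce transitivity for the minimal resolutions as well.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}
\subsection{Main results}
We work over $\C$. Call two full exceptional collections in a triangulated category \emph{equivalent} if they are related by mutations and by shifts of their members. Bondal and Polishchuk conjectured that any two are equivalent \cite[Conjecture 2.2]{BP}, and Kuleshov and Orlov proved this for smooth del Pezzo surfaces \cite{KO}. We extend their theorem to del Pezzo surfaces with one orbifold point of type $\frac1k(1,1)$.

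\begin{thm}\label{thm:main}
Let $X$ be a normal projective surface with $-K_X$ ample, whose only singularity is a point of type $\frac1k(1,1)$. Assume that $k\geq4$, or that $k=3$ and $K_X^2\neq\frac13$. Let $\cX$ be the canonical stack of $X$. Then any two full exceptional collections in $D^b(\cX)$ are equivalent.
\end{thm}

The members of the collections are arbitrary complexes. The surfaces in question were classified by Cavey and Prince \cite{CP}. They are the planes $\PP(1,1,k)$, their blowups in at most $k+4$ sufficiently general points, and the hypersurfaces $X_{k+1}\subset\PP(1,1,1,k)$. Our proof does not use this list.

Combined with a recent theorem of Li, Li and Sun on Markov stabilization \cite{LLS}, the argument also applies to smooth surfaces with an arbitrarily negative curve.

\begin{thm}\label{thm:smooth}
Let $Y$ be the minimal resolution of a surface $X$ as in Theorem \ref{thm:main}. Then any two full exceptional collections in $D^b(Y)$ are equivalent. In particular, this holds for the Hirzebruch surface $\mathbb F_k$, $k\geq3$, blown up in at most $k+4$ general points.
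\end{thm}

Theorem \ref{thm:main} does not depend on \cite{LLS}. We do not settle the conjecture for all rational surfaces. Our method needs an anticanonical divisor that moves, which is why the case $(k,K_X^2)=(3,\frac13)$ is excluded.

\subsection{The Bondal--Polishchuk conjecture}
Transitivity holds for acyclic quivers \cite{CB} and for weighted projective lines \cite{Mel}. Besides del Pezzo surfaces, it is known for $\mathbb F_2$ by Ishii, Okawa and Uehara \cite{IOU}, and for Fano threefolds of Picard rank one with a full exceptional collection by Nordskova and Van den Bergh \cite{NVdB}.

The general conjecture is false. Chang, Haiden and Schroll found counterexamples among partially wrapped Fukaya categories \cite{CHS}, and Nordskova found one on a weak Fano threefold \cite{Nor}. Both works separate orbits with an involution that fixes one collection and moves another. Here an involution plays the opposite role: we show that it fixes the curve attached to every exceptional object, and use this to prove transitivity.

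The proof in \cite{KO} rests on the fact that exceptional objects on a del Pezzo surface are shifted sheaves. On $\mathbb F_2$ they can be turned into sheaves by spherical twists. The surfaces of Theorem \ref{thm:smooth} contain a curve of positive canonical degree, whose line bundles are not spherical, and neither these surfaces nor the orbifolds $\cX$ have a smooth anticanonical divisor.

\subsection{From exceptional collections to braids}
A general anticanonical divisor $\cD\subset\cX$ is a rational curve with a stacky node. By Lekili and Polishchuk \cite{LP}, it is mirror to a punctured surface $\Sigma$ of genus $\lceil k/2\rceil$. Restricting a full exceptional collection to $\cD$ gives simple closed curves on $\Sigma$, and the product of their Dehn twists does not depend on the collection.

Hacking and Keating used such curves to construct mirrors of log Calabi--Yau surfaces \cite{HK}. Simeonov extended this to orbifolds, and identified the special McKay correspondence with a sequence of Lefschetz stabilizations \cite{Sim}. We use his destabilizing arcs in the proof of Theorem \ref{thm:smooth}. Studying mutations through a factorization into twists on an anticanonical divisor is also the approach of \cite{NVdB}.

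As $\cD$ varies in its linear system, monodromy exchanges the two branches of its node. On $\Sigma$ this exchange is a hyperelliptic involution. An exceptional object of $D^b(\cX)$ does not depend on $\cD$, so its curve is invariant. Every full exceptional collection therefore gives a factorization into half twists of one braid on $k+2$ strands. With $m=K_X^2-\frac4k$, this is the braid traced by the solutions $t$ of
\[
(t^k-w^2)(t^2-w^{-m})=0
\]
as $w$ runs around a large circle.

\subsection{Uniqueness of the factorization}
A factorization of this braid defines a symplectic curve in $\PP^1_w\times\PP^1_t$. It has degree $k+2$ over the first factor, but only degree $2$ over the second. Gromov's foliations \cite{Gro} allow us to pass to the second projection, classify the curve there, and pass back. Related uses of these foliations occur in \cite{Ore,KK,ST,LLS}. Our curves have prescribed singularities at infinity and we must control the braid there, so we give a direct argument.

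\subsection{Organization of the paper}
Section \ref{sec:geom} describes the surfaces and their standard exceptional collections. Section \ref{sec:mirror} associates a braid factorization to a full exceptional collection. Section \ref{sec:braid} classifies these factorizations, and Section \ref{sec:proof} proves the two theorems.

\section{The surfaces and their derived categories}\label{sec:geom}
\subsection{The minimal resolution}
Let $X$ be as in Theorem \ref{thm:main}, with singular point $q$ and minimal resolution $f:Y\to X$. The surface $Y$ is rational, and the exceptional curve $C$ has $C^2=-k$. Put $R=-K_Y-C$ and $m=R^2$. Then
\[
R\cdot C=2,\qquad -K_Y\cdot R=m+2,\qquad -f^*K_X=R+\tfrac2kC,\qquad K_X^2=m+\tfrac4k .
\]
Since $m$ is an integer and $K_X^2>0$, our hypotheses give $m\geq0$. For an irreducible curve $\Gamma\neq C$ we have $(R+\frac2kC)\cdot\Gamma>0$, hence $-K_Y\cdot\Gamma>0$. So every negative curve other than $C$ is a $(-1)$-curve.

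\begin{prop}\label{prop:R}
The system $|R|$ is base point free. Its general member, also denoted $R$, is a smooth rational curve meeting $C$ transversally in two points $p,p'$. Every curve in $Y$ meets $D=C\cup R$.
\end{prop}
\begin{proof}
Riemann--Roch gives $h^0(R)\geq m+2\geq2$. Suppose that $R\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma$ is a $(-1)$-curve with $C\cdot\Gamma\geq2$. The curve $C+\Gamma$ has positive arithmetic genus, so $K_Y+C+\Gamma=\Gamma-R$ is effective. This contradicts $h^0(\Gamma)=1$.

Thus $R$ is nef. As $-K_Y$ is effective and $-K_Y\cdot R\geq2$, the system $|R|$ is base point free by \cite[Theorem III.1]{Har}. A general member is smooth and transverse to $C$. It is connected if $m>0$. If $m=0$, each component has square $0$ and anticanonical degree $2$, so there is only one. Adjunction gives genus $0$. The last assertion follows from $(R+\frac2kC)\cdot\Gamma>0$.
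\end{proof}

\begin{prop}\label{prop:contract}
There are disjoint $(-1)$-curves $B_1,\dots,B_r$ with $R\cdot B_i=0$ whose contraction $\pi:Y\to Y_0$ is $\PP^2$ or a Hirzebruch surface. If $m>0$, they are all the curves orthogonal to $R$. If $m=0$, then $|R|$ is a conic bundle with $r$ singular fibers, and the $B_i$ are any choice of one component from each.
\end{prop}
\begin{proof}
If $m=0$, all components of reducible fibers are $(-1)$-curves, which gives the claim. If $m>0$, the Hodge index theorem shows that the curves orthogonal to $R$ are disjoint $(-1)$-curves. After contracting them, $R$ becomes an ample divisor $R_0$ with $(K_{Y_0}+R_0)\cdot R_0=-2$. By the cone theorem, $K_{Y_0}+R_0$ is negative on a $K_{Y_0}$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, so $Y_0$ is $\PP^2$ or a $\PP^1$-bundle.
\end{proof}

\subsection{Standard collections}
In an exceptional collection $(E_1,\dots,E_N)$ we require $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. Recall that in a full collection, mutating the last object to the front tensors it with the canonical bundle, up to shift.

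\begin{defn}
A full exceptional collection on $Y$ is \emph{standard} if it has the form
\[
(\cO_{B_1}(a_1),\dots,\cO_{B_r}(a_r),L_1,\dots,L_s),
\]
with $B_1,\dots,B_r$ as in Proposition \ref{prop:contract} and the $L_j$ line bundles.
\end{defn}

Standard collections exist by Orlov's blowup formula \cite{Orl}.

\begin{prop}\label{prop:standard}
All standard collections are equivalent.
\end{prop}
\begin{proof}
The torsion sheaves are mutually orthogonal, so they may be permuted. Semiorthogonality gives $L_j\cdot B_i=a_i+1$ for all $i,j$.

Write $B=B_r$ and $a=a_r$. Mutating the $L_j$ to the left through $\cO_B(a)$ replaces them by $L_j(B)$. Moving $\cO_B(a)$ from the end to the front then replaces it by $\cO_B(a-1)$. Hence tensoring by any $\cO(B_i)$ preserves the equivalence class. We may therefore assume that all $a_i=-1$. Then the $L_j$ are pulled back from a full exceptional collection of line bundles on $Y_0$.

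Any two such collections on $Y_0$ are equivalent. For $\PP^2,\mathbb F_0,\mathbb F_1$ this is contained in \cite{KO}. For $\mathbb F_e$ with $e\geq2$ we recall the argument. Let $\ell$ be a fiber. The acyclic line bundles are $\cO(-\ell)$, $\cO(K+\ell)$ and those of degree $-1$ on $\ell$. So for $i<j$, the class $L_j-L_i$ is $\ell$, is $-K-\ell$, or has degree $1$ on $\ell$. The sequence of fiber degrees is thus $(d,d,d+1,d+1)$ or $(d,d+1,d+1,d+2)$. Moving the first object to the end turns the second pattern into the first. We are left with
\[
(L,L(\ell),L',L'(\ell)),\qquad L'\cdot\ell=L\cdot\ell+1 .
\]
Mutations inside the two pairs twist $L$ and $L'$ independently by multiples of $\ell$. Moving the first pair to the end raises $L\cdot\ell$ by one. So these collections are all equivalent.

It remains to change the contracted component of a fiber $B+B'$ when $m=0$. We may take $L_1=\cO$ and $L_2=\cO(R)$. The sequences
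\[
0\to\cO\to\cO(R)\to\cO_{B+B'}\to0,\qquad 0\to\cO_B(-1)\to\cO_{B+B'}\to\cO_{B'}\to0
\]
show that $(\cO_B(-1),\cO,\cO(R))$ mutates to $(\cO,\cO(R),\cO_{B'})$. This mutates to $(\cO_{B'},\cO(-B'),\cO(R-B'))$, giving a standard collection with $B'$ in place of $B$.
\end{proof}

\subsection{The special McKay correspondence}
Let $\mu:\mathcal Z\to Y$ be the $k$-th root stack along $C$. It is also the blowup $\nu:\mathcal Z\to\cX$ of the orbifold point. Write $e_d=\cO_q\otimes\rho_d$ for $d\in\Z/k$, where the $\rho_d$ are the characters of the stabilizer and the local coordinates have character $\rho_1$.

\begin{thm}[Ishii--Ueda {\cite[Theorem 1.4]{IU}}; see also \cite{GR}]
The functor $\Phi=\nu_*\mu^*$ is fully faithful, the sheaves $e_d$ are exceptional, and
\[
D^b(\cX)=\langle e_2,\dots,e_{k-1},\Phi D^b(Y)\rangle .
\]
\end{thm}

Since $K_Y^2=m+4-k$, every full exceptional collection on $\cX$ has length
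\begin{equation}\label{eq:N}
N=(k-2)+(12-K_Y^2)=2k+6-m .
\end{equation}
We fix a standard collection $\mathbf G^0$ on $Y$ and put $\mathbf E^0=(e_2,\dots,e_{k-1},\Phi\mathbf G^0)$.

\section{Exceptional collections as braid factorizations}\label{sec:mirror}
\subsection{The mirror of the boundary}
The image of $R$ is an anticanonical divisor $i:\cD\to\cX$. Near $q$ it is the quotient of $\{uv=0\}$ by $\mu_k$, acting with weights $(1,1)$. Its normalization is $n:\tilde R=\mu^{-1}(R)\to\cD$, a projective line with two orbifold points $\tilde p,\tilde p'$ of order $k$. For $a,b\in\Z$ put
\[
P(a,b)=n_*\cO_{\tilde R}(a\tilde p+b\tilde p'),\qquad\text{so that}\qquad P(a+k,b)\simeq P(a,b+k).
\]

\begin{constr}
Start with the cylinder $\mathbb R/\Z\times[0,1]$, with coordinates $(x,y)$, and remove the boundary points with $x\in\frac1k\Z$. For each $a\in\Z/k$, glue the bottom interval $(-\frac ak,-\frac{a-1}k)$ to the top interval $(\frac{a-1}k,\frac ak)$ by a translation. This gives a punctured translation surface $\Sigma$.

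We call the $k$ glued intervals the \emph{edges}, and the circle $y=\frac12$ the \emph{core}. Let $\gamma(a,b)$ be the image of the straight segment from $(-\frac ak,0)$ to $(\frac bk,1)$ in $\mathbb R\times[0,1]$. The edges and the arcs $\gamma(a,b)$ with $a+b\in\{0,1\}$ form an ideal triangulation of $\Sigma$.
\end{constr}

This is the Lekili--Polishchuk surface of $\cD$, with its strips shrunk to edges. The gluing records that the cokernels of $P(a-1,b)\to P(a,b)$ and $P(a,b-1)\to P(a,b)$ agree exactly when $a\equiv b \pmod k$. Call a perfect complex $Q$ on $\cD$ \emph{spherical} if $\Hom^\bullet(Q,Q)=\C\oplus\C[-1]$. We use the following known dictionary.

\begin{thm}\label{thm:dict}
The category $D^b(\cD)$ is equivalent to the wrapped Fukaya category of $\Sigma$, graded by a constant line field. The equivalence has the following properties.
\begin{enumerate}[label=(\roman*)]
\item An indecomposable object determines a homotopy class of curves. These are closed if the object is perfect, and are arcs between punctures otherwise. The $e_d$ correspond to the edges, and $P(a,b)$ to $\gamma(a,b)$.
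\item The curve of a spherical object $Q$ is simple and has winding number zero. If $Z$ is indecomposable and not perfect, then $\dim\Hom^\bullet(Q,Z)$ is the geometric intersection number of the two curves.
\item The spherical twist $T_Q$ acts on curves by the Dehn twist about the curve of $Q$.
\end{enumerate}
\end{thm}

The equivalence is \cite[Theorem B]{LP}, and the classification of objects is \cite[Theorem 4.3]{HKK}. Parts (ii) and (iii) follow from \cite[Theorem 3.3]{OPS} and \cite[Section 4.4]{Opp}, applied to the gentle algebra that resolves $\cD$ in \cite{LP}. We orient $\Sigma$ so that the twists in (iii) are positive.

For a smooth point $x_0\in\cD$, the twist $T_{\cO_{x_0}}$ is the tensor product with $\cO(x_0)$. It sends $P(a,b)$ to $P(a,b+k)$, so it acts by the twist about the core,
\[
\tau(x,y)=(x+y,y).
\]
The bundle $n^*i^*\omega_\cX$ has degree $-m-\frac4k$, and its local generator $du\wedge dv$ has weight $2$. Tensoring with $i^*\omega_\cX$ therefore sends $P(a,b)$ to $P(a-2,b-2-mk)$. On the arcs of the triangulation it acts by
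\begin{equation}\label{eq:phi}
\varphi(x,y)=\bigl(x+\tfrac2k-(m+\tfrac4k)y,\;y\bigr).
\end{equation}

\subsection{Restricting to the boundary}
Let $E\in D^b(\cX)$ be exceptional. The sequence $0\to\omega_\cX\to\cO_\cX\to\cO_\cD\to0$ and Serre duality show that $i^*E$ is spherical. Denote its curve by $V(E)$, and the Dehn twist about that curve by $\tau_E$.

A \emph{Hurwitz move} on a tuple of group elements replaces adjacent entries $(g,h)$ by $(ghg^{-1},g)$, or is the inverse of such a move.

\begin{prop}\label{prop:product}
For a full exceptional collection $(E_1,\dots,E_N)$ on $\cX$, we have $\tau_{E_1}\cdots\tau_{E_N}=\varphi$ in the mapping class group of $\Sigma$. Mutations of the collection induce the Hurwitz moves on this factorization.
\end{prop}
\begin{proof}
The functor $i^*$ is spherical. Its cotwist is a shift of the Serre functor of $\cX$, and its twist is $-\otimes i^*\omega_\cX[2]$. When the cotwist is a shifted Serre functor, the twist is the composition of the twists of the components of any semiorthogonal decomposition \cite{AA}, \cite[Theorem 4.14]{HLS}. Hence
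\[
T_{i^*E_1}\circ\dots\circ T_{i^*E_N}\simeq-\otimes i^*\omega_\cX[2].
\]
By Theorem \ref{thm:dict}, the two mapping classes agree on an ideal triangulation, so they are equal.

For an exceptional pair $(E,E')$, Serre duality gives $\Hom^\bullet(E,E'\otimes\omega_\cX)=0$. Thus $\Hom^\bullet(E,E')=\Hom^\bullet(i^*E,i^*E')$. The left mutation of $E'$ through $E$ therefore restricts to $T_{i^*E}(i^*E')$, whose curve is $\tau_E V(E')$.
\end{proof}

\subsection{The hyperelliptic symmetry}
The map $\iota(x,y)=(-x,1-y)$ is an involution of $\Sigma$ that commutes with $\tau$ and $\varphi$. It reverses each edge and exchanges $\gamma(a,b)$ with $\gamma(b,a)$. Its $k+2$ fixed points are the midpoints of the edges and two points of the core.

The quotient $\Sigma/\iota$ is a plane with $k+2$ marked points. The core maps to a segment between two \emph{inner} points, and the edges map to rays from $k$ \emph{outer} points to infinity.

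\begin{prop}\label{prop:symmetry}
Fix finitely many exceptional objects of $D^b(\cX)$, and let $R\in|R|$ be very general. For each of these objects $E$, the curve $V(E)$ is the preimage of a simple arc between two marked points of $\Sigma/\iota$.
\end{prop}
\begin{proof}
Let $T$ be the variety of pairs $(R,p)$, where $R$ is a smooth member transverse to $C$ and $p\in R\cap C$. Since $|R|$ is base point free, $T$ is open in a projective bundle over $C$. In particular it is irreducible. It has the involution $(R,p)\mapsto(R,p')$.

For fixed $a,b$, the sheaves $P_{R,p}(a,b)=\nu_*\cO_{\tilde R}(a\tilde p+b\tilde p')$ on $\cX$ form a flat family over $T$. The function $\dim\Hom^\bullet(E,P_{R,p}(a,b))$ is therefore constant on a dense open set. Since $P_{R,p'}(a,b)=P_{R,p}(b,a)$, its generic value is symmetric in $a$ and $b$.

Choose $(R,p)$ at which all these functions take their generic values. By adjunction and Theorem \ref{thm:dict}(ii), the curves $V(E)$ and $\iota V(E)$ have the same intersection number with each $\gamma(a,b)$. The same holds for the edges, which $\iota$ preserves. A simple closed curve is determined by its intersection numbers with an ideal triangulation, so the two curves are isotopic.

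A loop around a puncture has nonzero winding number. Hence $V(E)$ has a geodesic representative for an $\iota$-invariant complete hyperbolic metric, and this geodesic is invariant. Suppose that $\iota$ acts freely on it. In translation charts $d\iota=-1$. The tangent vector then turns through an odd multiple of $\pi$ along half of the curve, and through the same angle along the other half. This contradicts the vanishing of the winding number. So $\iota$ acts by a reflection, and the quotient is an arc.
\end{proof}

\subsection{The braid}
Let $\beta\in\Br_{k+2}$ be the braid traced in the $t$-plane by
\begin{equation}\label{eq:model}
\{t^k=w^2\}\cup\{t^2=w^{-m}\}
\end{equation}
as $w$ runs counterclockwise around a large circle. Its outer points rotate by $\frac2k$ of a turn and its inner points by $-\frac m2$ of a turn. Let $\sigma_0$ be the half twist about the segment between the inner points. It commutes with $\beta$.

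Identify $\Sigma/\iota$ with this plane, using $x$ as the angular coordinate. Then $\tau$ covers $\sigma_0$. By \eqref{eq:phi}, the map $\varphi$ rotates the circles $y=0$ and $y=\frac12$ by $\frac2k$ and $-\frac m2$, so it covers $\beta$. The exponent sum of $\beta$ has three contributions: $-m$ from the inner pair, $2(k-1)$ from the outer pairs and $8$ from the mixed pairs. By \eqref{eq:N}, their sum is $N$.

From now on, a \emph{factorization} is an expression of $\beta$ as a product of positive half twists. It is \emph{connected} if the corresponding transpositions act transitively on the strands.

\begin{cor}\label{cor:braid}
Let $\mathbf E$ be a full exceptional collection on $\cX$, and let $R$ be very general. The arcs of $\mathbf E$ and of $\mathbf E^0$ define two factorizations of $\beta$. Either both are connected or neither is.
\end{cor}
\begin{proof}
By Proposition \ref{prop:symmetry}, each $\tau_{E_j}$ covers a half twist. Isotopic diffeomorphisms that commute with $\iota$ are equivariantly isotopic \cite{BH}. So by Proposition \ref{prop:product}, the product of the half twists equals $\beta$ modulo the center of $\Br_{k+2}$. Both have exponent sum $N$, so they are equal.

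The group $H_1(\Sigma;\Z/2)$ is the group of even subsets of the marked points, and $V(E_j)$ corresponds to the endpoints of its arc. Thus the factorization is connected exactly when the classes of the $V(E_j)$ span this group. These classes are determined by the numbers $\chi(E_j,e_d)$ and $\chi(E_j,i_*P(a,b))$ modulo $2$, which are linear in $[E_j]\in K_0(\cX)$. Since the $[E_j]$ form a basis, the span does not depend on the collection.
\end{proof}

\section{Uniqueness of the factorization}\label{sec:braid}
The \emph{class} of a factorization is its orbit under Hurwitz moves and simultaneous conjugation by powers of $\sigma_0$. This section proves the following theorem.

\begin{thm}\label{thm:braid}
Two factorizations of $\beta$ have the same class if both are connected, or if neither is.
\end{thm}

\subsection{Braided curves}
Let $M=\PP^1\times\PP^1$ with coordinates $(w,t)$. Put $z=1/w$, $F=\{w=\infty\}$ and $H=\{t=\infty\}$. All curves below have a germ along $F$ of the form
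\begin{equation}\label{eq:germ}
\{t^k=w^2\}\cup\{(t+g(z))^2=z^mh(z)\},\qquad g(0)=0,\quad h(0)\neq0,
\end{equation}
with $g,h$ holomorphic. We call the second part the \emph{inner germ}. The space of pairs $(g,h)$ retracts onto $h(0)\in\C^\times$, and a generating loop rotates the inner points by half a turn. So the braid of \eqref{eq:germ} is identified with $\beta$, canonically up to conjugation by powers of $\sigma_0$.

\begin{defn}
A \emph{braided curve} is a closed subset $S\subset M$ with germ \eqref{eq:germ} along $F$, such that $S\setminus F$ is a smooth oriented surface in $\C^2$. We require $dw|_S$ to have finitely many zeros on $S\setminus F$ and to be an orientation preserving isomorphism elsewhere.
\end{defn}

If the critical points of $w|_S$ are simple and have distinct values, the braid monodromy of $S$ is a factorization. Every factorization arises in this way from a curve with germ \eqref{eq:model} that is holomorphic near its critical points; see \cite[Section 3]{KK}. A braided curve meets $H$ only at $(\infty,\infty)$, so $S\cdot H=2$.

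\begin{prop}\label{prop:constant}
Every braided curve determines a class of factorizations. This class is constant in smooth families of braided curves.
\end{prop}
\begin{proof}
Around a critical point of local degree $j$, choose a small disk $\Delta\subset S$ that embeds in the $t$-plane and is a $j$-fold branched cover of a round disk in the $w$-plane. Perturb $w$ in the interior of $\Delta$ so that it has simple critical points with distinct values. The surface stays embedded.

The resulting vanishing arcs lie in $\Delta$. By the Alexander trick, their isotopy classes are determined by the permutation monodromy of the covering. This monodromy expresses a fixed $j$-cycle as a product of $j-1$ transpositions, and Hurwitz moves act transitively on such expressions. So the class does not depend on the perturbation. Different disks over the same round disk contribute commuting half twists.

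A nearby member of a family has corresponding disks of the same degrees, which contain all its critical points. Outside these disks it is isotopic to $S$. It therefore has the same class.
\end{proof}

\subsection{Two foliations}
A \emph{product form} is $a\omega_w+b\omega_t$ with $a,b>0$, where $\omega_w,\omega_t$ are the Fubini--Study forms of the factors.

\begin{thm}[Gromov \cite{Gro}; see {\cite[Section 9.4]{MS}}]\label{thm:gromov}
Let $J$ be an almost complex structure on $M$ that is tamed by a product form and is standard near $F\cup H$. The $J$-spheres homologous to $F$ foliate $M$, and so do those homologous to $H$. Leaves from different foliations meet once, transversally. The foliations depend smoothly on $J$.
\end{thm}

No condition on $a/b$ is needed here. Indeed, every $J$-curve meets $F$ and $H$ nonnegatively, so neither class can split. We call the two kinds of leaves \emph{vertical} and \emph{horizontal}.

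Call $J$ \emph{fibered} if it induces the standard orientation and makes $w$ holomorphic. A fibered structure is tamed by $a\omega_w+\omega_t$ for $a\gg0$. At a point, the fibered structures form a contractible set. So do those that preserve a given plane transverse to the fiber. Hence a fibered structure that makes a braided curve holomorphic near its critical points and near $F\cup H$ extends to one that makes the whole curve holomorphic.

\subsection{Double sections}
Let $\Pi\subset\C$ be the set of $t$-coordinates at which the inner germ meets $F$. Thus $\Pi=\{0\}$ for $m\geq1$. For $m=0$ we keep $h(0)=1$, so that $\Pi=\{\pm1\}$.

\begin{defn}\label{def:double}
A \emph{double section} is a subset $S\subset M$, with germ \eqref{eq:germ} along $F$, of the following kind. Let $S'$ be the closure of
\[
\{(w-u(t))^2=\delta(t),\ t\in\C\setminus\Pi\}.
\]
Here $u$ and $\delta$ are smooth, $(u,\delta)=(0,t^k)$ near $\infty$, and all zeros of $\delta$ are nondegenerate and of positive sign. Over a neighborhood of $\Pi$ we require one of the following:
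\begin{enumerate}[label=(\alph*)]
\item $m\leq1$ and $S=S'$. Over a neighborhood of each point of $\Pi$, the curve is the union of a branch of the inner germ, transverse to the lines $t=\mathrm{const}$, and a smooth graph $w=b(t)$ with $b$ finite.
\item $m\geq2$ and $S=S'$. The curve is the inner germ, and $g^2-z^mh$ vanishes to order exactly $2$.
\item $m=4$ and $S=S'\cup\{t=0\}$. We have $g^2=z^4h$, and $S'$ is the branch $t=-2g(z)$.
\end{enumerate}
We orient $S'$ by its projection to the $t$-line. A double section need not be a braided curve.
\end{defn}

The order of $\delta$ at a point of $\Pi$ is $-2$ or $-4$ in case (a), for $m=0$ or $1$ respectively. It is $m-4$ in case (b) and $-1$ in case (c). The number of zeros of $\delta$ in the three cases is therefore
\begin{equation}\label{eq:zeros}
k+4,\qquad k+4-m,\qquad k+1 .
\end{equation}

\begin{prop}\label{prop:normal}
Every class is represented by a braided curve that is a double section, and is holomorphic for a fibered structure that is standard near $F\cup H$.
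\end{prop}
\begin{proof}
Start with a braided curve $S$ with germ \eqref{eq:model}. Make it holomorphic for a fibered $J$ that is standard near $F\cup H$. Each horizontal leaf $L$ is a graph over the $w$-line, and $L\cdot S=2$. If $L$ is a component of $S$, it meets the other components with total multiplicity $2$. This can only happen at a singular point of the inner germ. So in that case $L$ passes through $o=(\infty,0)$, and $m=4$.

Suppose first that $m\geq2$, and let $L=\{t=g(z)\}$ be the leaf through $o$. The function $g$ is holomorphic near $z=0$. If $L\not\subset S$, then $L$ meets $S$ only at the double point $o$, with multiplicity exactly $2$. If $L\subset S$, it meets the other components only at $o$.

Apply a diffeomorphism that preserves $w$, is the identity near $H$, and equals $t\mapsto t-g$ near $L$. The class of $S$ is unchanged. Now $L=\{t=0\}$, and the inner germ is as in (b) or (c). The curve $S$ is holomorphic for the standard structure near $L\cup F\cup H$. So we may choose the fibered $J$ anew, standard near this set.

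For any $m$, define $c:M\to\PP^1$ by requiring that the horizontal leaf through a point meet $F$ at $(\infty,c)$. Then $(w,c)$ is a diffeomorphism of $M$. It is the identity on $F$, near $H$ and, when $m\geq2$, near $L$. It therefore does not change the braid monodromy.

Let $S'$ be $S$ with its leaf component removed, if there is one. By positivity of intersections, $c|_{S'}$ is an orientation preserving branched cover of degree $2$. In the coordinates $(w,c)$, the structure $J$ preserves both factors. The Cauchy--Riemann equation then shows that near a critical point of $c|_{S'}$ away from $F$, the curve is a graph
\[
c=c_0+A\bigl((w-w_0)^2\bigr)+O(|w-w_0|^3),
\]
with $A$ real linear and orientation preserving. Cut off the error term on a small disk. Its derivative remains $O(|w-w_0|^2)$, so no new critical point of $c$ appears. The curve remains a graph over $w$ there, so this is an isotopy of braided curves.

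If $m\leq1$, we also normalize the inner germ. Along $F$, the structure $J$ is standard in the coordinates $(z,c)$. For $m=1$ the inner germ is therefore $z=c^2+O(|c|^3)$. For $m=0$ each branch has the form $c=\pm1+\lambda z^j+O(|z|^{j+1})$, with $\lambda\neq0$ and $j\in\{1,2\}$. Cut off the error terms as before. If $j=2$, add a small multiple of $z$, cut off within the region where the branch is now holomorphic. This moves the simple critical point of $c$ away from $F$. None of these changes affects the braid monodromy.

Rename $c$ as $t$. Let $u(t)$ be the mean of the two values of $w$ on $S'$ over $t$, and let $\delta(t)$ be the square of half their difference. Near the critical points normalized above, $u=w_0$ and $\delta=A^{-1}(t-c_0)$. Near those moved off $F$, the functions $u,\delta$ are holomorphic and $\delta$ has a simple zero. So $S$ is a double section. The cutoffs took place away from the critical points of $w$ in $S\setminus F$, so the required fibered structure exists.
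\end{proof}

\begin{prop}\label{prop:path}
Two double sections of the same type (a), (b) or (c) are joined by a smooth path of double sections.
\end{prop}
\begin{proof}
Let their data be $(u^0,\delta^0)$ and $(u^1,\delta^1)$. In each case the permitted germs over $\Pi$, including the graphs $b$ in (a), form a path connected set. The order of $\delta$ at $\Pi$ is constant on this set.

A path of germs $(u_s,\delta_s)$, starting at the germ of $(u^0,\delta^0)$, extends to the path of double sections
\[
u^0+\eta\,(u_s-u^0),\qquad \delta^0\exp\bigl(\eta\log(\delta_s/\delta^0)\bigr).
\]
Here $\eta$ is a cutoff function with small support, equal to $1$ near $\Pi$, and the logarithm is continued from $0$ at $s=0$. We may thus assume that the two curves agree over a neighborhood of $\Pi\cup\{\infty\}$. Linear interpolation then makes $u^0=u^1$.

The functions $\delta^0$ and $\delta^1$ have the same number of zeros, and near each zero they are orientation preserving local diffeomorphisms. Pulling back $\delta^0$ by a compactly supported isotopy of $\C\setminus\Pi$, we can make the zeros coincide and the functions agree near them. Then $\delta^1/\delta^0=e^\psi$ for a smooth function $\psi:\PP^1\to\C$ that vanishes near $\infty$. Near a point $t_0\in\Pi$, it equals $2\pi\sqrt{-1}\,j(t_0)$ for an integer $j(t_0)$.

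If $\delta^0$ has a zero, dragging it once around $t_0$ changes $j(t_0)$ by $\pm1$. This leaves the other value of $j$, if there is one, unchanged. If $\delta^0$ has no zero, then \eqref{eq:zeros} puts us in case (b) with $m=k+4$. The leading coefficient of $\delta^0$ at $0$ is then proportional to $h(0)$, so the loop of germs $(g,e^{\sqrt{-1}\theta}h)$ changes $j(0)$ by $\pm1$.

We may therefore assume that $\psi$ vanishes near $\Pi$. The path $\delta^0e^{s\psi}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Represent the two classes by curves $S_0,S_1$ as in Proposition \ref{prop:normal}. Their type is determined by $m$, unless $m=4$. For $m=4$, the surface $S\setminus F$ is connected in case (b), since $\delta$ has a zero, and is disconnected in case (c). So $S_0$ and $S_1$ have the same type. Proposition \ref{prop:path} joins them by double sections $S_s$.

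All the $S_s$ are symplectic, away from their singular points, for $\varepsilon\omega_w+\omega_t$ with $\varepsilon>0$ small. Indeed, they are holomorphic near $F$, and so is the line $\{t=0\}$. Near a critical point of $t|_{S'_s}$ we have $\omega_w>0$ and $\omega_t\geq0$. On the remaining compact part of the family, $\omega_t>0$.

The endpoints $S_0,S_1$ are symplectic for every product form, because both $\omega_w$ and $\omega_t$ are nonnegative on them. Tame structures that preserve a given symplectic plane form a contractible set. So, letting the product form vary near the endpoints, we can choose a path of tame structures $J_s$ such that:
\begin{itemize}
\item $S_s$ is $J_s$-holomorphic, and $J_s$ is standard near $F\cup H$;
\item $J_0$ and $J_1$ are fibered.
\end{itemize}

Let $w_s:M\to H\simeq\PP^1$ be the projection along the vertical foliation of $J_s$. It equals $w$ near $F$, and it equals $w$ everywhere for $s=0,1$. Trivialize these fibrations smoothly in $s$, starting from the given trivialization, preserving $H$ and keeping the given trivialization near $F$.

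No component of $S_s$ is a vertical leaf. By positivity of intersections, $S_s$ is thus a braided curve with respect to $w_s$. Its class is constant by Proposition \ref{prop:constant}. At $s=1$ our trivialization differs from the given one by a map from a disk to the diffeomorphism group of the plane, equal to the identity on the boundary. Since the disk is contractible, this does not affect the braid monodromy.
\end{proof}

\section{Transitivity of mutations}\label{sec:proof}
\subsection{Recovering a collection from its curves}
The curve $V(E)$ forgets the local system of $i^*E$. The next proposition shows that enough information remains.

\begin{prop}\label{prop:rigid}
Let $\mathbf E$ be a full exceptional collection on $\cX$. Suppose that there is an integer $l$ with $V(E_j)=\tau^lV(E^0_j)$ for all $j$. Then, up to shifts, $\mathbf E=(e_2,\dots,e_{k-1},\Phi\mathbf G)$ for a standard collection $\mathbf G$.
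\end{prop}
\begin{proof}
Let $Z$ be an indecomposable sheaf on $\cD$ that is supported at $q$ and is not perfect. It is unchanged by tensoring with $\cO(x_0)$, so $\tau$ fixes its arc. Theorem \ref{thm:dict}(ii) gives
\begin{equation}\label{eq:dims}
\dim\Hom^\bullet(E_j,i_*Z)=\dim\Hom^\bullet(E_j^0,i_*Z).
\end{equation}
This applies to all the $e_d$. It also applies to $\Phi\cO_p$ and $\Phi\cO_{p'}$, which are the modules $\C[u,v]/(v,u^k)$ and $\C[u,v]/(u,v^k)$.

\emph{Descent to $Y$.} For $a\leq k-2$ and $j>a$, equation \eqref{eq:dims} gives $\Hom^\bullet(E_j,e_{a+1})=0$. As $\mathbf E$ is full, $e_2\in\langle E_1\rangle$, so $E_1$ is a shift of $e_2$. Inductively,
\[
e_{a+1}\in\langle E_{a+1},\dots,E_N\rangle^\perp\cap{}^\perp\langle E_1,\dots,E_{a-1}\rangle=\langle E_a\rangle .
\]
The remaining objects therefore form $\Phi\mathbf G$ for a full exceptional collection $\mathbf G$ on $Y$.

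Let $G$ be a member of $\mathbf G$, and let $G^0$ be the corresponding member of $\mathbf G^0$. By \eqref{eq:dims}, their derived fibers have the same total dimension at each node $p,p'$ of $D$. We use three further facts.
\begin{itemize}
\item The restriction $G|_D$ is spherical, hence indecomposable.
\item The cohomology sheaves of $G$ are rigid, because the column of $\Ext^1$ groups survives in the spectral sequence
\[
\textstyle\bigoplus_j\Ext^a(\mathcal H^jG,\mathcal H^{j+b}G)\Rightarrow\Hom^{a+b}(G,G).
\]
A zero-dimensional sheaf $\mathcal H$ has $\chi(\mathcal H,\mathcal H)=0$, so it is rigid only if it vanishes.
\item An exceptional sheaf has no subsheaf $\cO_y$, since otherwise it would have a nonscalar endomorphism factoring through $\cO_y$.
\end{itemize}

\emph{The line bundles.} Suppose that $G^0$ is a line bundle. Then $G|_D$ is a shifted line bundle near both nodes, hence away from finitely many smooth points of $D$. At any remaining point it would split off a torsion summand. So it is a shifted line bundle everywhere on $D$.

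Every curve in $Y$ meets $D$, so $G$ is a shifted line bundle away from a finite set. By the facts above, $G$ is a shift of a torsion free sheaf $\mathcal I_W\otimes L$ with $W$ finite. Finally, $1=\chi(G,G)=1-2\operatorname{length}W$ shows that $W$ is empty.

\emph{The torsion sheaves.} Suppose that $G^0=\cO_B(a)$. Since $B$ is disjoint from $R$, the object $G|_D$ vanishes near the nodes. Being spherical, it is a shift of $\cO_y$ for a smooth point $y\in D$. By Nakayama's lemma, $G$ is a shifted sheaf near $y$. All curves in its support pass through $y$, so its other cohomology sheaves are zero-dimensional and vanish.

We may thus take $G$ to be a pure one-dimensional sheaf with $c_1(G)\cdot D=1$. Its support is a single reduced curve $B'$, with $-K_Y\cdot B'=1$ and $-B'^2=\chi(G,G)=1$. So $B'$ is a $(-1)$-curve and $G$ is a line bundle on it.

The support of $\Phi G^0$ contains $q$. By \eqref{eq:dims} for the $e_d$, so does the support of $\Phi G$. Hence $B'$ meets $C$, and $R\cdot B'=0$. Semiorthogonality shows that the $r$ curves obtained in this way have pairwise intersection number zero. They are therefore as in Proposition \ref{prop:contract}, and $\mathbf G$ is standard.
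\end{proof}

\subsection{The orbifold}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbf E$ be a full exceptional collection on $\cX$, and choose $R$ very general. By Corollary \ref{cor:braid} and Theorem \ref{thm:braid}, Hurwitz moves take the factorization of $\mathbf E$ to the conjugate of that of $\mathbf E^0$ by some $\sigma_0^l$. By Proposition \ref{prop:product}, these moves are induced by mutations. After performing them, $V(E_j)=\tau^lV(E_j^0)$ for all $j$. Propositions \ref{prop:rigid} and \ref{prop:standard} now show that $\mathbf E$ is equivalent to $\mathbf E^0$.
\end{proof}

\subsection{The minimal resolution}
We need the following strengthening of Orevkov's theorem on destabilizing quasipositive braids \cite{Ore}.

\begin{thm}[Li--Li--Sun {\cite[Theorem 16.1]{LLS}}]\label{thm:markov}
Let $b\in\Br_n$, and let $\sigma$ be the last Artin generator of $\Br_{n+1}$. Appending $\sigma$ gives a bijection from the Hurwitz orbits of expressions of $b$ as a product of positive half twists to those of $b\sigma$.
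\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\mathbf G$ be a full exceptional collection on $Y$, and put $\mathbf E=(e_2,\dots,e_{k-1},\Phi\mathbf G)$. As above, its factorization is Hurwitz equivalent to the $\sigma_0^l$-conjugate of that of $\mathbf E^0$. The twist $\tau$ fixes each $V(e_d)$, since $i^*e_d$ is supported at $q$. So these two factorizations have the same first $k-2$ entries.

We cancel those entries, using the edges as destabilizing arcs in the manner of \cite{Sim}. For $1\leq d\leq k-1$, let $U_d$ be the plane $\Sigma/\iota$ with the closed rays of $e_2,\dots,e_d$ removed. It is an open disk. By semiorthogonality and Theorem \ref{thm:dict}(ii), the arcs of all objects after $e_d$ lie in $U_d$, and so does the arc of $\sigma_0$.

The curve $V(e_d)$ meets the edge of $e_d$ exactly once, because $e_d$ is exceptional. Both are invariant under $\iota$, so they meet at the midpoint of the edge. Thus the arc of $e_d$ starts at the one marked point of $U_{d-1}\setminus U_d$ and otherwise lies in $U_d$. Its half twist is therefore conjugate, by a braid of $U_d$, to the last Artin generator for the inclusion $U_d\subset U_{d-1}$. This remains true after it is moved to the end of the factorization.

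Apply the injectivity in Theorem \ref{thm:markov} for $d=2,\dots,k-1$ in turn. It shows that the parts of the two factorizations that come from $\mathbf G$ and $\mathbf G^0$ are Hurwitz equivalent. So mutations of $\mathbf G$ alone achieve the hypothesis of Proposition \ref{prop:rigid}. The resulting collection is standard up to shifts, and Proposition \ref{prop:standard} finishes the proof.
\end{proof}

\end{document}
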